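\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\wA}{\widehat{A}}
\newcommand{\eps}{\varepsilon}
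\DeclareMathOperator{\Cp}{Cap}

\title{A necessary and sufficient Khintchine criterion\\ for random attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly which approximating functions give a limsup set of positive
Lebesgue measure in a stochastically self-similar set, or in a randomly perturbed
self-affine set. No monotonicity, regularity or entropy hypothesis is made. The
criterion is the positivity of a capacity on the coding tree. It follows from a
two-sided estimate for the expected volume of an arbitrary union of balls centred at
points with prescribed codings. We also give a criterion for full measure.\\

\noindent\emph{Mathematics Subject Classification 2020}: 28A80, 11J83, 60J80, 31C20.\\

\noindent\emph{Key words and phrases}: Random attractors, Khintchine's theorem,
limsup sets, capacity, self-affine sets.
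\end{abstract}

\section{Introduction}
Khintchine's theorem decides the measure of a set of well approximable numbers when
the approximating function is monotone. The problem for arbitrary functions has a
different answer, which was established by Koukoulopoulos and Maynard \cite{KM}. In
Baker's theory of approximation within attractors \cite{BakConf,BakOver}, the
rationals are replaced by the orbit of a point under an iterated function system. A
basic problem of this theory, put forward in \cite{BakOver}, is to classify the
approximating functions for which a Khintchine type conclusion holds. For random
attractors, Baker and Troscheit \cite{BT} obtained positive measure for a class of
functions built from ergodic measures of large entropy, and described the case of a
general function as challenging.

In this paper we solve the classification problem for their self-similar model, and
for the self-affine model of Jordan, Pollicott and Simon \cite{JPS}. The general
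result, Theorem \ref{main}, needs some preparation. Here is what it says about the
simplest system considered in \cite{BT}.

\begin{theorem}\label{baby}
Let $t_1\neq t_2$ be real numbers and let $0\leq r^-<r^+<1$. To each non-empty finite
word $\bc$ in the digits $1,2$ attach an independent random number $r_{\bc}$, uniform
on $[r^-,r^+]$. Put
\[
D(\bc):=r_{c_1}r_{c_1c_2}\cdots r_{\bc},\qquad
\Pi(\xi):=\sum_{k=1}^\infty t_{\xi_k}D(\xi_1\ldots\xi_{k-1}),
\]
with $D=1$ on the empty word and $D=0$ on infinite words. Let $\bb\in\{1,2\}^\N$, and
let $\Psi$ be any positive function on finite words which tends to $0$ with the
length. Then almost surely the following are equivalent.
\begin{enumerate}
\item The set $\{x\in\R:|x-\Pi(\ba\bb)|\leq\Psi(\ba)\text{ for infinitely many }\ba\}$
has positive Lebesgue measure.
\item There is $C<\infty$ such that, for every $N$, some finitely supported probability
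vector $\mu$ on the words of length at least $N$ satisfies
\[
\sum_{\ba,\ba'}\frac{\mu_{\ba}\mu_{\ba'}}
{\max\{D(\ba\bb\wedge\ba'\bb),\Psi(\ba),\Psi(\ba')\}}\leq C .
\]
\end{enumerate}
\end{theorem}

The symbol $\wedge$ denotes the longest common prefix. If only the terms with
$\ba=\ba'$ are kept, Statement 2 becomes Khintchine's condition
$\sum\Psi(\ba)=\infty$. The other terms supply exactly the correction that is needed.

\section{Background}
We describe the results that motivate our problem, and the earlier work on which our
method draws.

\subsection{Diophantine approximation}
Khintchine \cite{Khi} proved that, under a monotonicity assumption on $\psi$, the
inequality $|x-p/q|\leq\psi(q)$ has infinitely many solutions for almost every $x$ if
and only if $\sum q\psi(q)=\infty$. Duffin and Schaeffer \cite{DS} showed that this
fails for general $\psi$, because many of the intervals can cover the same points. The
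corrected criterion was proved in \cite{KM}. For general sequences of balls,
Beresnevich and Velani \cite{BV2} characterised positivity of the measure of the limsup
set through quasi-independent subsequences. Their condition concerns the actual
intersections of the balls. Ours makes no reference to where the balls lie.

\subsection{Khintchine type theorems for attractors}
For an iterated function system (IFS) $\{\phi_i\}_{i\in\A}$ and a point $z$ of its
attractor, one studies the points lying in infinitely many of the balls
$B(\phi_{a_1}\circ\cdots\circ\phi_{a_n}(z),\Psi(a_1\ldots a_n))$. Conformal systems
with the open set condition were treated in \cite{BakConf}, and typical members of
overlapping families in \cite{BakOver}. See \cite{BK} for the related shrinking target
and recurrence problems.

Random recursive attractors go back to \cite{Fal,Graf,MW}. Baker and Troscheit
\cite{BT} considered such attractors with fixed translations and random linear parts.
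They took $\Psi(\ba)^d=g(n)\m([\ba])$ on the $n$th level set of an ergodic measure
$\m$ whose entropy exceeds its Lyapunov exponent. They proved that the limsup set has
positive measure when $\sum g(n)$ diverges along every set of integers whose upper
density is close enough to $1$. This allows $g(n)=1/n$ but not $g(n)=1/(n\log n)$.
Conditions for a random attractor itself to have positive measure or interior points
can be found in \cite{JPS,DSSS,BR}.

\subsection{Capacity and random sets}
The model for our result is the theorem of Lyons \cite{Lyons} that the survival
probability of percolation on a tree is comparable to a capacity. Deducing capacity
estimates from concave recursions is a method developed by Pemantle and Peres
\cite{PP}. Percolation and recursive estimates give sharp bounds for the projections of
random Cantor sets \cite{PS,VV,CSS,CDD}. Further capacity estimates for random sets
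appear in \cite{Hit,Kak}. Our kernel is derived from the transversality function of
\cite{JPS}. Feng, Lo and Ma \cite{FLM} used that function, at one radius at a time, to
define capacities that compute box dimensions.

Our main task is to show that small capacity forces small volume. The hypotheses only
bound probabilities from above, so they do not say that any two given cylinders can
meet. We therefore never estimate an overlap from below. We use a convex functional of
the probability that a point is covered. It is subadditive under independent unions,
and it drops by a variance each time one of the random maps is averaged out.\\

\noindent\textbf{Notation.} We write $f\ll g$ if $f\leq Cg$, where $C$ depends only on
the random IFS unless we say otherwise, and $f\asymp g$ if $f\ll g\ll f$. Lebesgue
measure is $\Leb$, balls are closed, and $\BB=B(0,1)$. The alphabet $\A$ is finite
with $\#\A\geq2$. The set $\A^*$ of finite words includes the empty word $\emptyset$. A
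word $\bc$ has length $|\bc|$ and cylinder $[\bc]\subset\A^\N$. Its last letter is
$l(\bc)$, and deleting this letter gives $\bc^-$. The prefix of length $n$ of
$\xi\in\A^\N$ is $\xi|n$.

\section{The random model and statements of results}
Fix $\rho\in(0,1)$. For each $i\in\A$ let $\eta_i$ be a probability measure on a Borel
set $\Omega_i$ of pairs $(A,t)$, where $A$ is an invertible $d\times d$ matrix with
$\|A\|\leq\rho$ and $t$ lies in a bounded subset of $\R^d$. We call these data a
random IFS. After rescaling $\R^d$ we assume that $|t|\leq1-\rho$.

Let $\omega=(A_{\bc},t_{\bc})_{\bc\neq\emptyset}$ be chosen from
$\Omega=\prod\Omega_{l(\bc)}$ according to $\eta=\prod\eta_{l(\bc)}$, and write $\E$
for expectation. Each map $f_{\bc}(x)=A_{\bc}x+t_{\bc}$ sends $\BB$ into itself. Put
\[
\phi_{\bc}:=f_{c_1}\circ f_{c_1c_2}\circ\cdots\circ f_{\bc},\qquad
\Pi_\omega(\xi):=\lim_{n\to\infty}\phi_{\xi|n}(0),\qquad
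F_\omega:=\Pi_\omega(\A^\N).
\]
Let $\wA_{\bc}$ be the linear part of $\phi_{\bc}$, with singular values
$\alpha_1(\bc)\geq\cdots\geq\alpha_d(\bc)$, and let $D(\bc):=|\det\wA_{\bc}|$. On
infinite words we set $\alpha_j=D=0$. The shifted realisation
$\omega^{\bc}=(A_{\bc\ba},t_{\bc\ba})_{\ba\neq\emptyset}$ has law $\eta$, and
$\Pi_\omega(\bc\xi)=\phi_{\bc}(\Pi_{\omega^{\bc}}(\xi))$.

We consider three assumptions. In the first two, the translation attached to the letter
$i$ is a fixed vector $t_i$, and $t^*:=\min_{i\neq j}|t_i-t_j|>0$. Write
$X:=\bigcup_{\omega\in\Omega}F_\omega$.
\begin{itemize}
\item[A.] The translations are fixed, the matrices are similarities, and there is $C$
such that
\begin{equation}\label{ns}
\eta_i(Ax\in B(y,r))\leq Cr^d
\end{equation}
for all $i\in\A$, $x\in X$, $r>0$ and $|y|>t^*/8$.
\item[B.] The translations are fixed, and \eqref{ns} holds for all $y\in\R^d$.
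\item[C.] Under each $\eta_i$, the conditional law of $t$ given $A$ has a density
bounded by a constant $C$.
\end{itemize}
Assumptions A and B are those of \cite{BT}, without the moment condition imposed there.
Assumption C contains the model of \cite{JPS} with bounded errors, and places no
further restriction on the law of the matrices.

An \emph{approximating function} is any $\Psi:\A^*\to[0,1]$ with $\Psi(\ba)\to0$ as
$|\ba|\to\infty$. For $\bb\in\A^\N$ we study the set
\[
W_\omega(\bb,\Psi):=\{x\in\R^d:|x-\Pi_\omega(\ba\bb)|\leq\Psi(\ba)
\text{ for infinitely many }\ba\in\A^*\}\subset F_\omega .
\]
Nothing is lost by asking that $\Psi\to0$, since otherwise the limsup set trivially
contains a ball.

\subsection{An auxiliary capacity}
A \emph{family of targets} is a non-random, at most countable family
$S=(\xi_k,r_k)_k$ with $\xi_k\in\A^\N$ and $0<r_k\leq1$. Repetitions are allowed. Put
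\[
B_k:=B(\Pi_\omega(\xi_k),r_k),\qquad U_\omega(S):=\bigcup_kB_k,\qquad
V(\bc,r):=\prod_{j=1}^d\max\{\alpha_j(\bc),r\}.
\]
Up to constants, $V(\bc,r)$ is the volume of the $r$-neighbourhood of
$\phi_{\bc}(\BB)$. A finitely supported vector $\mu\geq0$ on $S$ has mass
$|\mu|=\sum\mu_k$. We define its energy, and the capacity of $S$, by
\[
I_\omega(\mu):=\sum_{k,l}\frac{\mu_k\mu_l}{V(\xi_k\wedge\xi_l,\max\{r_k,r_l\})},
\qquad
\Cp_\omega(S):=\sup_{\mu\neq0}\frac{|\mu|^2}{I_\omega(\mu)}\in[0,1].
\]
The empty family has capacity $0$. Given $\bb$ and $\Psi$, let $S_N$ consist of the
targets $(\ba\bb,\Psi(\ba))$ with $|\ba|\geq N$ and $\Psi(\ba)>0$. Our criterion is
expressed by the decreasing limit
\[
\gamma_\omega(\bb,\Psi):=\lim_{N\to\infty}\Cp_\omega(S_N).
\]
Replacing $V(\bc,r)$ by $\max\{D(\bc),r^d\}$ defines $I^{\det}_\omega$,
$\Cp^{\det}_\omega$ and $\gamma^{\det}_\omega$. We have
$\Cp^{\det}_\omega\leq\Cp_\omega$, with equality for similarities. None of these
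quantities involves the translations.

\subsection{Statement of results}
\begin{theorem}\label{main}
Let $\bb\in\A^\N$ and let $\Psi$ be any approximating function. Under assumption A or
C we have
\[
\E\,\Leb(W_\omega(\bb,\Psi))\asymp\E\,\gamma_\omega(\bb,\Psi),
\]
and one of the following holds.
\begin{enumerate}
\item Almost surely, $\gamma_\omega(\bb,\Psi)=0$ and $\Leb(W_\omega(\bb,\Psi))=0$.
\item Almost surely, $\gamma_\omega(\bb,\Psi)>0$ and $\Leb(W_\omega(\bb,\Psi))>0$.
\end{enumerate}
Under assumption B, if $\E\,\gamma^{\det}_\omega(\bb,\Psi)>0$ then
$\Leb(W_\omega(\bb,\Psi))>0$ almost surely.
\end{theorem}

This follows from an estimate whose constants do not depend on the number of balls,
their radii, or their codings.

\begin{theorem}\label{volume}
Under assumption A or C, every family of targets $S$ satisfies
\[
\E\,\Leb(U_\omega(S))\asymp\E\,\Cp_\omega(S).
\]
Under C this also holds conditionally on all the matrices. Under B we have
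$\E\,\Leb(U_\omega(S))\gg\E\,\Cp^{\det}_\omega(S)$.
\end{theorem}

Positive measure need not mean full measure, since $\Psi$ may vanish outside a single
subtree. The next theorem says when the measure is full in every subtree. Put
\[
\Psi_{\bc}(\ba):=\Psi(\bc\ba),\qquad p_i:=\int|\det A|\,d\eta_i,\qquad
p(\bc):=p_{c_1}\cdots p_{c_{|\bc|}}=\E D(\bc).
\]

\begin{theorem}\label{full}
Assume A or C, and suppose that $\E\,\Leb(F_\omega)>0$. The following are equivalent.
\begin{enumerate}
\item $\inf_{\bc\in\A^*}\E\,\gamma_\omega(\bb,\Psi_{\bc})>0$.
\item Almost surely, $\Leb(F_\omega\setminus W_\omega(\bb,\Psi_{\bc}))=0$ for every
$\bc\in\A^*$.
\end{enumerate}
If there is $\kappa>0$ with $\Psi(i\ba)\geq\kappa\Psi(\ba)$ for all $i$ and $\ba$, then
both statements hold in the second case of Theorem \ref{main}.
\end{theorem}

We give two applications. The first concerns the functions studied in \cite{BT}. Let
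$\m$ be a shift invariant ergodic probability measure on $\A^\N$ with entropy $h(\m)$.
Suppose that it is slowly decaying, which means that
$c_\m:=\inf\{\m([\ba])/\m([\ba^-]):\ba\neq\emptyset,\ \m([\ba])>0\}$ is positive. Put
\[
L_{\m,n}:=\{\ba:0<\m([\ba])\leq c_\m^n<\m([\ba^-])\},\qquad
\lambda(\eta,\m):=-\sum_i\m([i])\int\log|\det A|\,d\eta_i .
\]

\begin{corollary}\label{khin}
Assume A, B or C, and suppose that $h(\m)>\lambda(\eta,\m)$. Given $g:\N\to[0,1]$, let
$\Psi(\ba)^d=g(n)\m([\ba])$ for $\ba\in L_{\m,n}$, and let $\Psi=0$ on all other words.
Then $W_\omega(\bb,\Psi)$ almost surely has positive measure if and only if
$\sum g(n)=\infty$.
\end{corollary}

The second application identifies the compact sets of codings whose image has positive
measure.

\begin{corollary}\label{compact}
Assume A or C, and let $E\subset\A^\N$ be compact. If $E$ carries a probability
measure $\m$ with $\sum_{\bc\in\A^*}\m([\bc])^2/p(\bc)<\infty$, then
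$\Leb(\Pi_\omega(E))>0$ almost surely. Otherwise $\Leb(\Pi_\omega(E))=0$ almost surely.
In particular, $F_\omega$ almost surely has positive measure if $\sum_ip_i>1$, and is
almost surely null if $\sum_ip_i\leq1$.
\end{corollary}

Section \ref{tech} collects our tools and proves the lower bounds in Theorem
\ref{volume}. The proofs of the three theorems are completed in Section \ref{proofs},
and the corollaries are derived in Section \ref{cors}. Section \ref{ex} contains
examples, and Section \ref{disc} discusses what remains open.

\section{Technical results}\label{tech}
Until the proof of Theorem \ref{volume} is complete, $S$ is a non-empty finite family,
listed in order of non-increasing radius. Let $S(\bc):=\{k:\xi_k\in[\bc]\}$. We only
consider words with $S(\bc)\neq\emptyset$, and sums over letters are restricted
accordingly. Let $k(\bc)$ be the first target in $S(\bc)$, let $r(\bc)$ be its radius,
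and let $U_{\bc}:=U_\omega(S(\bc))$.

Let $\F_{\bc}$ be generated by the maps $f_{c_1},f_{c_1c_2},\ldots,f_{\bc}$, and write
$\E_{\bc}$ for conditional expectation given $\F_{\bc}$. Given $\F_{\bc}$, the sets
$U_{\bc i}$, $i\in\A$, are independent.

\subsection{Constructing flows}
For a compactly supported measurable function $g:\R^d\to[0,1]$ put
\[
J(g):=\int\Big(g+\frac{g^2}{2}\Big)\,d\Leb\asymp\int g\,d\Leb .
\]

\begin{lemma}\label{functional}
For functions of this kind the following hold.
\begin{enumerate}
\item $J\big(1-\prod_i(1-g_i)\big)\leq\sum_iJ(g_i)$.
\item If $g\leq g'+\sum_ig_i$, then $J(g)\leq J(g')+2\sum_iJ(g_i)$.
\item If $g$ is random and is supported in a fixed ball, then
$J(\E g)=\E J(g)-\frac12\E\|g-\E g\|_2^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x,y\in[0,1]$ and $z=x+y-xy$ we have
$z+z^2/2\leq z+(x+y)^2/2=x+x^2/2+y+y^2/2$. This gives Statement 1 by induction.
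Statement 2 holds because $x+x^2/2$ is increasing and $2$-Lipschitz on $[0,1]$.
Statement 3 is the formula for the variance.
\end{proof}

Consider a finite rooted tree with $\sigma$-algebras $\F_v$ that increase along its
branches, the one at the root $v_0$ being trivial. Write $\E_v$ for the conditional
expectations. Suppose that each vertex $v$ is declared \emph{active} or not in an
$\F_v$-measurable way, and that vertices without children are never active. We call $v$
\emph{interior} if $v$ and all its ancestors are active. We call $v$ \emph{terminal} if
it is not active but all its strict ancestors are.

\begin{lemma}\label{flow}
Let $J_v>0$ be bounded and $\F_v$-measurable. Suppose that
$J_v\leq T_v:=\sum_u\E_vJ_u$ whenever $v$ is interior, where $u$ runs over the children
of $v$. Put $\pi_{v_0}:=1$, and $\pi_u:=\pi_v^+:=\pi_vJ_v/T_v$ for the children $u$ of
an interior vertex $v$. Then $\theta(v):=\pi_vJ_v$ satisfies $\theta(v)\leq J_v$, and
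$\theta(v)=\sum_u\E_v\theta(u)$ for interior $v$. Moreover
\begin{equation}\label{floweq}
\E\sum_{v\ \mathrm{terminal}}\theta(v)=J_{v_0},\qquad
\E\sum_{v\ \mathrm{interior}}(\pi_v^+)^2(T_v-J_v)\leq J_{v_0}.
\end{equation}
\end{lemma}
\begin{proof}
We have $\pi_v^+\leq\pi_v\leq1$ and $\pi_v^+T_v=\theta(v)$. This gives every claim but
the last. For interior $v$,
\[
(\pi_v^+)^2(T_v-J_v)\leq\pi_v\pi_v^+(T_v-J_v)=(\pi_v-\pi_v^+)\theta(v)
=\pi_v\theta(v)-\sum_u\E_v[\pi_u\theta(u)].
\]
On summing over interior $v$ and taking expectations, the right hand side telescopes.
\end{proof}

\subsection{Variance estimates}\label{varsec}
In this subsection we assume A, and write $s(\bc):=\|\wA_{\bc}\|=D(\bc)^{1/d}$. A change
in one contraction ratio dilates the centres of a group of balls but leaves their radii
alone. The next lemma describes the effect.

\begin{lemma}\label{dilate}
Take finitely many points $y_k\in\R^d$ and radii $r_k\leq r$. For a linear similarity
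$M$ let $U(M):=\bigcup_kB(My_k,r_k)$. If $q:=\|M'\|/\|M\|\geq1$, then
$\Leb(U(M'))\leq q^d\Leb(U(M))$, and for $0\leq a\leq b\leq\infty$,
\begin{multline*}
\Leb\big(U(M)\cap\{a\leq|x|\leq b\}\big)\\
\leq3^d\Leb\big(U(M')\cap\{qa-(q+1)r\leq|x|\leq qb+(q+1)r\}\big).
\end{multline*}
\end{lemma}
\begin{proof}
The first claim holds because $U(M')\subset M'M^{-1}U(M)$. For the second, apply the
Vitali covering lemma to the balls of $U(M)$ that meet the first annulus. We get
disjoint balls whose threefold enlargements cover the set on the left. The
corresponding balls of $U(M')$ are still disjoint, and they lie in the second annulus.
\end{proof}

Call a letter $i$ \emph{rigid} if $\|A\|$ is $\eta_i$-almost surely equal to a constant
$\rho_i$. Put $\vartheta:=((1+\rho)/2)^{d/2}$, so that $\rho^d\leq\vartheta<1$.

\begin{lemma}\label{rigid}
If $i$ is rigid, then $\rho_i|x|\leq t^*/8$ for all $x\in X$, and
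$\rho_i^d\leq\vartheta^2/\#\A$.
\end{lemma}
\begin{proof}
The law of $Ax$ is carried by the sphere of radius $\rho_i|x|$. This sphere can be
covered by $O(r^{1-d})$ balls of radius $r$ centred on it, which contradicts \eqref{ns}
if $\rho_i|x|>t^*/8$. So $\rho_i\leq t^*/(8R)$, where $R:=\sup_{x\in X}|x|$. Each $t_j$
has the form $x-Ax'$ with $x,x'\in X$. Hence $|t_j|\leq(1+\rho)R$ and
$t^*/2\leq(1+\rho)R$. The balls $B(t_j,t^*/2)$ have disjoint interiors and lie in
$B(0,2(1+\rho)R)$. Therefore $\#\A\leq(4(1+\rho)R/t^*)^d$, and the second claim follows.
\end{proof}

There are constants $Q\geq q_0>1$ and, for each non-rigid $i$, sets $E_i^\pm$ of
positive $\eta_i$-measure such that
\[
\|A^-\|\geq1/Q\quad\text{and}\quad q_0\leq\|A^+\|/\|A^-\|\leq Q
\qquad\text{for all }A^\pm\in E_i^\pm .
\]
Put $\sigma:=(q_0-1)/(q_0+1)$, $\delta:=\sigma t^*/8$ and $\eps:=\sigma\delta/2$.
Declare $\bc$ active if $r(\bc)\leq\eps s(\bc)$. At most one letter $j$ has
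$|t_j|<t^*/2$. If there is such a letter we call it $o$, and otherwise the condition
$j\neq o$ is vacuous. Finally, put
\[
g_{\bc}(x):=\eta(x\in U_{\bc}\mid\F_{\bc}),\qquad \bar g_{\bc}:=\E_{\bc^-}g_{\bc}.
\]

\begin{lemma}\label{variance}
If $l(\bc)$ is not rigid and $j\neq o$, then
\[
\E_{\bc^-}\left[\one_{\{\bc\ \mathrm{active}\}}
\frac{(\E_{\bc}\Leb(U_{\bc j}))^2}{D(\bc)}\right]
\ll\E_{\bc^-}\|g_{\bc}-\bar g_{\bc}\|_2^2 .
\]
\end{lemma}
\begin{proof}
Write $s=s(\bc)$ and $z=\phi_{\bc}(0)$. The point $z$ is $\F_{\bc^-}$-measurable.\\

\noindent\textbf{Part 1: The mass does not concentrate at $z$.} We show that if $\bc$ is
active, then
\begin{equation}\label{far}
\E_{\bc}\Leb(U_{\bc j})\ll\int_{|x-z|\geq\delta s}g_{\bc}(x)\,dx .
\end{equation}
Let $z_j=\phi_{\bc}(t_j)$, so that $|z_j-z|=|t_j|s\geq t^*s/2$. If $j$ is rigid, then
$U_{\bc j}\subset B(z_j,(t^*/8+\eps)s)$ by Lemma \ref{rigid}. This ball misses
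$B(z,\delta s)$, so \eqref{far} holds.

Suppose that $j$ is not rigid. In the notation of Lemma \ref{dilate} we have
$U_{\bc j}=z_j+U(\wA_{\bc}A_{\bc j})$. Here the points $y_k$ depend only on
$\omega^{\bc j}$, and the radii are at most $\eps s$. Let
\[
Z:=\{x:(|t_j|-\delta)s\leq|x|\leq(|t_j|+\delta)s\},\qquad
e(A):=\Leb(U(\wA_{\bc}A)\setminus Z).
\]
For $q\geq q_0$ we have $(q-1)|t_j|>(q+1)(\delta+\eps)$. So when Lemma \ref{dilate} is
applied to the annulus $Z$, the second annulus is disjoint from $Z$. Thus for every
contracting similarity $A$ and all $A^\pm\in E_j^\pm$,
\begin{align*}
\Leb(U(\wA_{\bc}A))&\leq3^d\Leb(U(\wA_{\bc}))\leq(3Q)^d\Leb(U(\wA_{\bc}A^-))\\
&\leq(3Q)^d\big(e(A^-)+3^de(A^+)\big).
\end{align*}
Averaging over $A$, $A^\pm$ and $\omega^{\bc j}$ gives
$\E_{\bc}\Leb(U_{\bc j})\ll\E_{\bc}\Leb(U_{\bc j}\setminus(z_j+Z))$. Since
$B(z,\delta s)\subset z_j+Z$ and $U_{\bc j}\subset U_{\bc}$, this proves \eqref{far}.\\

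\noindent\textbf{Part 2: Mass away from $z$ produces variance.} Condition on
$\F_{\bc^-}$. We now write $U_{\bc}=z+U(\wA_{\bc^-}A_{\bc})$, with points $y_k\in\BB$
that depend only on $\omega^{\bc}$. Let $G_A(x)$ be the probability that
$x\in U(\wA_{\bc^-}A)$, so that $g_{\bc}(z+x)=G_{A_{\bc}}(x)$. Fix a value $A$ of
$A_{\bc}$ for which $\bc$ is active, let $s=\|\wA_{\bc^-}A\|$, and fix
$A^\pm\in E_{l(\bc)}^\pm$. Put
\[
P(t):=\int_{|x|\geq ts}G_A,\qquad
\Delta:=\sum_{\pm}\int_{|x|\leq4Qs}|G_A-G_{A^\pm}| .
\]
Then $P(t)=0$ for $t\geq2$. Let $q=\|A^+\|/\|A^-\|$ and $q_1=(1+q_0)/2$. For
$\delta\leq t\leq2$ our choice of $\eps$ gives $qt-(q+1)\eps\geq q_1t$ and
$2q+(q+1)\eps\leq4Q$. Averaging Lemma \ref{dilate} over $\omega^{\bc}$, we obtain
\begin{align*}
P(t)&\leq\Delta+\int_{ts\leq|x|\leq2s}G_{A^-}
\leq\Delta+3^d\int_{q_1ts\leq|x|\leq4Qs}G_{A^+}\\
&\leq(1+3^d)\Delta+3^dP(q_1t).
\end{align*}
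A bounded number of iterations gives $P(\delta)\ll\Delta$. By the Cauchy--Schwarz
inequality,
\[
P(\delta)^2/s^d\ll\|G_A-G_{A^-}\|_2^2+\|G_A-G_{A^+}\|_2^2 .
\]
Average over $A^\pm\in E_{l(\bc)}^\pm$, and integrate over those $A$ for which $\bc$ is
active. The right hand side is then at most a constant times
\[
\iint\|G_A-G_{A'}\|_2^2\,d\eta_{l(\bc)}(A)\,d\eta_{l(\bc)}(A')
=2\E_{\bc^-}\|g_{\bc}-\bar g_{\bc}\|_2^2 .
\]
Together with \eqref{far} this proves the lemma.
\end{proof}

\subsection{Transversality estimates}
Under C the lower bound is a standard second moment argument, as in \cite{JPS}.

\begin{proposition}\label{lowerC}
Under C, and conditionally on all the matrices, $\E\Leb(U_\omega(S))\gg\Cp_\omega(S)$.
\end{proposition}
\begin{proof}
Let $r_k\geq r_l$ and $\bc=\xi_k\wedge\xi_l$. If $\bc$ is finite and $\xi_k\in[\bc i]$,
then $\Pi_\omega(\xi_k)-\Pi_\omega(\xi_l)=\wA_{\bc}(t_{\bc i}+Y)$ with $Y$ independent
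of $t_{\bc i}$. For $B_k$ to meet $B_l$, the vector $t_{\bc i}\in\BB$ must lie in a box
with sides $4r_k/\alpha_j(\bc)$. This has probability
$\ll\prod_j\min\{1,r_k/\alpha_j(\bc)\}=r_k^d/V(\bc,r_k)$. Hence
\[
\E\Leb(B_k\cap B_l)\ll r_k^dr_l^d/V(\bc,r_k),
\]
which is also true when $\xi_k=\xi_l$. The function $N=\sum\mu_k\one_{B_k}/\Leb(B_k)$
vanishes outside $U_\omega(S)$. By the Cauchy--Schwarz inequality,
\[
|\mu|^2\leq\E\Leb(U_\omega(S))\cdot\E\int N^2\ll\E\Leb(U_\omega(S))\cdot I_\omega(\mu).
\qedhere
\]
\end{proof}

With fixed translations this argument is not available, because the best weights $\mu$
depend on the same matrices that provide transversality. We construct weights that
depend monotonically on each determinant.

\begin{proposition}\label{lowerAB}
Under A or B we have $\E\Leb(U_\omega(S))\gg\E\Cp^{\det}_\omega(S)$.
\end{proposition}
\begin{proof}
Write $B_{\bc}:=B_{k(\bc)}$ and $w_{\bc}:=\Leb(B_{\bc})$, and choose $n_0$ with
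$\rho^{n_0}<\min r_k$.\\

\noindent\textbf{Part 1: The weights.} Put $N_{\bc}:=0$ when $|\bc|=n_0$. For
$|\bc|<n_0$ define recursively
\begin{gather*}
H_{\bc i}:=\begin{cases}N_{\bc i}&\text{if }k(\bc i)=k(\bc),\\
N_{\bc i}+\one_{B_{\bc i}}&\text{otherwise},\end{cases}\qquad
h_{\bc i}:=\E_{\bc}\int H_{\bc i},\qquad T_{\bc}:=\sum_ih_{\bc i},\\
u_{\bc}:=\Big(1+\frac{T_{\bc}}{D(\bc)}\Big)^{-1},\qquad
N_{\bc}:=u_{\bc}\sum_iH_{\bc i}.
\end{gather*}
Let $n_{\bc}:=\E_{\bc}\int N_{\bc}$, which equals $u_{\bc}T_{\bc}$ for $|\bc|<n_0$.

Call a function $\chi:(0,\infty)\to[0,\infty)$ sublinear if $\chi(x)/x$ is
non-increasing. This property is preserved by sums, by adding a non-negative constant,
by averaging over dilations of the variable, and by passing to
$\chi(x)/(1+\chi(x)/x)$. By induction, $T_{\bc}$ and $n_{\bc}$ are non-random sublinear
functions of $D(\bc)$, and $\E_{\bc i}\int H_{\bc i}=\chi_{\bc i}(D(\bc i))$ with
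$\chi_{\bc i}$ sublinear. In particular $u_{\bc}$ is a non-decreasing function of
$D(\bc)$.

We have $H_{\bc i}=\sum_k\beta_k\one_{B_k}$, where each non-zero $\beta_k$ is a product
of factors $u_{\bc'}$ with $\bc'$ extending $\bc i$. Let $\beta_k^*$ be obtained from
$\beta_k$ by replacing $|\det A_{\bc i}|$ with $1$. Then $\beta_k\leq\beta_k^*$, the
number $\beta_k^*$ does not depend on $A_{\bc i}$, and by sublinearity
\begin{equation}\label{star}
\E_{\bc}\sum_k\beta_k^*\Leb(B_k)=\chi_{\bc i}(D(\bc))\leq h_{\bc i}/p_i .
\end{equation}

\noindent\textbf{Part 2: The second moment.} Let $k\in S(\bc i)$. Then $x\in B_k$ if and
only if $A_{\bc i}y_k$ lies in a certain ellipsoid with centre $\phi_{\bc}^{-1}(x)-t_i$
and volume $\Leb(B_k)/D(\bc)$. Here $y_k\in X$ depends only on $\omega^{\bc i}$, and
under A the ellipsoid is a ball. Integrating first over $A_{\bc i}$, and using
\eqref{ns} and \eqref{star}, we get
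\[
\E_{\bc}H_{\bc i}(x)\ll\frac{h_{\bc i}}{D(\bc)},\qquad
\E_{\bc}\one_{B_{\bc i}}(x)\ll\frac{w_{\bc i}}{D(\bc)}
\qquad\text{if }|\phi_{\bc}^{-1}(x)-t_i|\geq t^*/2 .
\]
If $i\neq j$, then every $x$ satisfies this condition for $i$ or for $j$. By conditional
independence there is a constant $K$ such that, for $i\neq j$,
\begin{equation}\label{cross}
\E_{\bc}\int H_{\bc i}H_{\bc j}\leq\frac{Kh_{\bc i}h_{\bc j}}{D(\bc)},\qquad
\E_{\bc}\int H_{\bc i}\one_{B_{\bc j}}\leq\frac{Kh_{\bc i}w_{\bc j}}{D(\bc)} .
\end{equation}
We claim that
\begin{equation}\label{moments}
\E_{\bc}\int N_{\bc}\one_{B_{\bc}}\leq Kw_{\bc},\qquad
\E_{\bc}\int N_{\bc}^2\leq(2K+1)n_{\bc}.
\end{equation}
This is trivial for $|\bc|=n_0$. Suppose that it holds for the children of $\bc$. In the
first expression, use the inductive hypothesis for the letter $j$ with
$k(\bc j)=k(\bc)$, and \eqref{cross} for the other letters. This gives the bound
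$u_{\bc}Kw_{\bc}(1+T_{\bc}/D(\bc))=Kw_{\bc}$. The inductive hypothesis also gives
$\E_{\bc}\int H_{\bc i}^2\leq(2K+1)h_{\bc i}$. So the second expression is at most
$u_{\bc}^2\big((2K+1)T_{\bc}+KT_{\bc}^2/D(\bc)\big)\leq(2K+1)n_{\bc}$, as claimed.

Put $M_{\bc}:=n_{\bc}+w_{\bc}$. Since $N_\emptyset$ vanishes outside $U_\omega(S)$, the
Cauchy--Schwarz inequality and \eqref{moments} give $n_\emptyset\ll\E\Leb(U_\omega(S))$.
Also $w_\emptyset\leq\Leb(U_\omega(S))$. Hence $M_\emptyset\ll\E\Leb(U_\omega(S))$.\\

\noindent\textbf{Part 3: Comparison with capacity.} For $|\bc|<n_0$ let
$T':=\sum_i\E_{\bc}M_{\bc i}=T_{\bc}+w_{\bc}$. Then $M_{\bc}\geq T'/(1+T'/D(\bc))$, that
is, $1/M_{\bc}\leq1/D(\bc)+1/T'$.

Choose measurably, among rational vectors, a probability vector $\nu$ with
$1/I_\omega^{\det}(\nu)\geq\Cp^{\det}_\omega(S)/2$. Put $\mu=\nu/I_\omega^{\det}(\nu)$,
so that $|\mu|=I^{\det}_\omega(\mu)\geq\Cp^{\det}_\omega(S)/2$. The numbers
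$x_{\bc}:=\E_{\bc}\mu(S(\bc))$ satisfy $x_{\bc}=\sum_i\E_{\bc}x_{\bc i}$. By the
Cauchy--Schwarz inequality,
\[
\frac{x_{\bc}^2}{M_{\bc}}\leq\frac{x_{\bc}^2}{D(\bc)}+\frac{x_{\bc}^2}{T'}
\leq\frac{x_{\bc}^2}{D(\bc)}+\sum_i\E_{\bc}\frac{x_{\bc i}^2}{M_{\bc i}} .
\]
In this proof, declare $\bc$ active if $D(\bc)\geq r(\bc)^d$. No word of length $n_0$ is
active. Iterate the last inequality down to the terminal words, and there use
$M_{\bc}\gg r(\bc)^d$. With Jensen's inequality this gives
\[
\frac{(\E|\mu|)^2}{M_\emptyset}\ll
\E\Bigg[\sum_{\bc\ \mathrm{interior}}\frac{\mu(S(\bc))^2}{D(\bc)}
+\sum_{\bc\ \mathrm{terminal}}\frac{\mu(S(\bc))^2}{r(\bc)^d}\Bigg].
\]
Expand the squares. Every denominator that accompanies $\mu_k\mu_l$ is at least
$\max\{D(\xi_k\wedge\xi_l),r_k^d,r_l^d\}$. At most one of them comes from a terminal
word, and the others decrease geometrically because $D(\bc i)\leq\rho^dD(\bc)$. So the
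bracket is $\ll I^{\det}_\omega(\mu)=|\mu|$. Therefore $\E|\mu|\ll M_\emptyset$, and the
proposition follows.
\end{proof}

\subsection{General results}
We use the following form of a lemma of Cassels, which follows from
\cite[Lemma 1]{BV1}.

\begin{lemma}\label{cassels}
Let $x_j\in\R^d$, let $r_j>0$ with $r_j\to0$, and let $C>1$. Then the sets
$\limsup B(x_j,Cr_j)$ and $\limsup B(x_j,r_j)$ differ by a Lebesgue null set.
\end{lemma}

\begin{lemma}\label{zeroone}
For every $n$,
\begin{equation}\label{decomp}
W_\omega(\bb,\Psi)\supset
\bigcup_{|\bc|=n}\phi_{\bc}\big(W_{\omega^{\bc}}(\bb,\Psi_{\bc})\big),
\end{equation}
and the difference is Lebesgue null. The event $\{\Leb(W_\omega(\bb,\Psi))>0\}$ has
probability $0$ or $1$.
\end{lemma}
\begin{proof}
The preimage of $B(\Pi_\omega(\bc\ba\bb),r)$ under $\phi_{\bc}$ lies between the balls
of radii $r$ and $r/\alpha_d(\bc)$ about $\Pi_{\omega^{\bc}}(\ba\bb)$. So the first
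claim follows from Lemma \ref{cassels}. It shows that the event does not depend on the
maps in the first $n$ levels, and Kolmogorov's zero-one law applies.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{volume} and \ref{full}}\label{proofs}
By monotone convergence it is enough to prove Theorem \ref{volume} for finite $S$. The
lower bounds are Propositions \ref{lowerC} and \ref{lowerAB}. For the upper bounds we
use Lemma \ref{flow} to turn expected volume into a vector of small energy.

\begin{proof}[Proof of the upper bound in Theorem \ref{volume} under A]
We use the notation and the notion of activity of Section \ref{varsec}. Words beyond a
fixed length are never active, so we may work on a finite tree. Put
$J_{\bc}:=J(g_{\bc})$. Then $J_\emptyset\asymp\E\Leb(U_\omega(S))$. The set $U_{\bc}$
lies in a ball of radius $s(\bc)+r(\bc)$, so
\begin{equation}\label{size}
J_{\bc}\ll D(\bc)\ \text{ if $\bc$ is active},\qquad
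J_{\bc}\ll r(\bc)^d\ \text{ otherwise}.
\end{equation}
Independence gives $g_{\bc}=1-\prod_i(1-\bar g_{\bc i})$. By Lemma \ref{functional},
\[
\sum_i\E_{\bc}J_{\bc i}-J_{\bc}\geq\frac12\sum_i\E_{\bc}\|g_{\bc i}-\bar g_{\bc i}\|_2^2 .
\]
So Lemma \ref{flow} applies and produces $\theta$. Call a word \emph{flexible} if it
ends in a non-rigid letter. For interior $\bc$ we have
$\E_{\bc}\theta(\bc j)\ll\pi_{\bc}\E_{\bc}\Leb(U_{\bc j})$, and
$\pi_{\bc}=\pi^+_{\bc^-}$ is $\F_{\bc^-}$-measurable. Hence Lemma \ref{variance} and
\eqref{floweq} give
\begin{equation}\label{good}
\E\sum_{\bc\ \mathrm{interior,\ flexible}}\ \sum_{j\neq o}
\frac{(\E_{\bc}\theta(\bc j))^2}{D(\bc)}\ll J_\emptyset .
\end{equation}
For interior $\bc$ let $\ell(\bc):=\sum_i\E_{\bc}[\theta(\bc i)\one_{\{\bc i\
\mathrm{terminal}\}}]$. Then $\ell(\bc)\leq\theta(\bc)\ll D(\bc)$ by \eqref{size}. So by
\eqref{floweq},
\begin{equation}\label{leak}
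\E\sum_{\bc\ \mathrm{interior}}\frac{\ell(\bc)^2}{D(\bc)}
\ll\E\sum_{\bc\ \mathrm{interior}}\ell(\bc)\leq J_\emptyset .
\end{equation}

We next absorb the terms that are missing from \eqref{good}. Put
$b_{\bc}:=\#\A/\vartheta$ if $\bc$ is flexible and $b_{\bc}:=1$ otherwise, and let
\[
Y:=\E\sum_{\bc\ \mathrm{interior}}\frac{b_{\bc}\theta(\bc)^2}{D(\bc)} .
\]
This is finite by \eqref{size}. If $\bc$ is flexible, let $\A_{\bc}$ be $\{o\}$, or the
empty set when $o$ does not exist. Otherwise let $\A_{\bc}:=\A$. We claim that almost
surely
\begin{equation}\label{contract}
\sum_{i\in\A_{\bc}}\frac{D(\bc i)}{b_{\bc i}}\leq\vartheta\,\frac{D(\bc)}{b_{\bc}} .
\end{equation}
By Lemma \ref{rigid}, each term is at most $\vartheta D(\bc)/\#\A$. This proves the
claim when $\bc$ is not flexible. When $\bc$ is flexible there is at most one term. It
is at most $\vartheta^2D(\bc)/\#\A$ if $o$ is rigid, and at most $\rho^dD(\bc)/b_{\bc}$
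if not. So \eqref{contract} holds in all cases.

Let $\theta'(\bc):=\sum_{i\in\A_{\bc}}\E_{\bc}[\theta(\bc i)\one_{\{\bc i\
\mathrm{interior}\}}]$. The Cauchy--Schwarz inequality and \eqref{contract} give
\[
\frac{b_{\bc}\theta'(\bc)^2}{D(\bc)}\leq\vartheta\sum_i
\E_{\bc}\Big[\one_{\{\bc i\ \mathrm{interior}\}}
\frac{b_{\bc i}\theta(\bc i)^2}{D(\bc i)}\Big].
\]
We also have
\[
0\leq\theta(\bc)-\theta'(\bc)\leq\ell(\bc)
+\one_{\{\bc\ \mathrm{flexible}\}}\sum_{j\neq o}\E_{\bc}\theta(\bc j).
\]
Minkowski's inequality, \eqref{good} and \eqref{leak} now give
$\sqrt Y\leq\sqrt{\vartheta Y}+O(\sqrt{J_\emptyset})$. Thus $Y\ll J_\emptyset$.

Let $\mu$ give mass $\theta(\bc)$ to the target $k(\bc)$ for each terminal word $\bc$.
Then $\E|\mu|=J_\emptyset$. By \eqref{size}, the diagonal part of $I_\omega(\mu)$ is
$\sum\theta(\bc)^2/r(\bc)^d\ll|\mu|$. Two distinct targets in the support of $\mu$ have
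an interior word $\bc$ as their longest common prefix, and their kernel is at most
$1/D(\bc)$. Given $\F_{\bc}$ with $\bc$ interior, the masses $\mu(S(\bc i))$ are
independent, and their means add up to $\theta(\bc)$. So
\[
\E_{\bc}\sum_{i\neq j}\mu(S(\bc i))\mu(S(\bc j))\leq\theta(\bc)^2 .
\]
Therefore $\E I_\omega(\mu)\ll J_\emptyset+Y\ll J_\emptyset$. Finally
$|\mu|^2\leq\Cp_\omega(S)I_\omega(\mu)$, so the Cauchy--Schwarz inequality gives
\[
J_\emptyset^2\leq\E\Cp_\omega(S)\cdot\E I_\omega(\mu)\ll J_\emptyset\,\E\Cp_\omega(S).
\qedhere
\]
\end{proof}

In the self-affine case a ball may be wider than a cylinder in some directions and
narrower in others. We deal with this by letting the balls of each radius leave the
coding tree along a branch of their own.

\begin{proof}[Proof of the upper bound in Theorem \ref{volume} under C]
Condition on all the matrices. Round each radius up to a power of $2$. This enlarges
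$U_\omega(S)$ and multiplies the capacity by at most $2^d$.\\

\noindent\textbf{Part 1: An enlarged tree.} We use \emph{main} vertices $(\bc,0)$, and
\emph{side} vertices $(\bc,r)$ where $r>\alpha_d(\bc)$ is a power of $2$. Put
\[
S(\bc,0):=\{k\in S(\bc):r_k\leq\alpha_d(\bc)\},\qquad
S(\bc,r):=\{k\in S(\bc):r_k=r\}.
\]
The root is $v_0=(\emptyset,0)$. A vertex $(\bc,r)$ is active if $r<\alpha_1(\bc)$. The
children of $(\bc,0)$ are the vertices $(\bc i,0)$, and the vertices $(\bc i,r)$ with
$\alpha_d(\bc i)<r\leq\alpha_d(\bc)$. The children of an active side vertex $(\bc,r)$
are the vertices $(\bc i,r)$. We discard every $v$ with $S(v)=\emptyset$. This gives a
finite non-random tree, in which the children of an active vertex $v$ partition $S(v)$.

For $v=(\bc,r)$ put $V(v):=V(\bc,r)$, and let $g_v(x)$ be the probability that
$\phi_{\bc}(0)+x\in U_\omega(S(v))$. This function is supported in a box of volume at
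most $4^dV(v)$. Put $J_v:=J(g_v)$ for main vertices and $J_v:=2J(g_v)$ for side
vertices. By the Cauchy--Schwarz inequality,
\begin{equation}\label{l2}
\|g_v\|_2^2\gg J_v^2/V(v).
\end{equation}

\noindent\textbf{Part 2: The recursion.} Let $v=(\bc,r)$ be active and let
$u=(\bc i,r')$ be a child of $v$. Put $\tau:=\wA_{\bc}t_{\bc i}$ and
$\bar g_u:=\E g_u(\cdot-\tau)$. So $\bar g_u(x)$ is the probability that
$\phi_{\bc}(0)+x\in U_\omega(S(u))$. The support of $g_u$ lies in
$B(0,2\alpha_1(\bc))$.

Let $\tau'$ be an independent copy of $\tau$. The vector $t_{\bc i}$ has a bounded
density on $\BB$. So there is a constant $\delta_0>0$ such that
$|\tau-\tau'|\geq\delta_0\alpha_1(\bc)$ with probability at least $1/2$. Fix an integer
$L>4/\delta_0$. On this event $g_u$ and its translate by $L(\tau-\tau')$ have disjoint
supports, and the triangle inequality gives
$\|g_u\|_2\leq L\|g_u(\cdot-\tau)-g_u(\cdot-\tau')\|_2$. By Lemma \ref{functional} and
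\eqref{l2},
\[
J(g_u)-J(\bar g_u)=\frac14\E\|g_u(\cdot-\tau)-g_u(\cdot-\tau')\|_2^2\gg\frac{J_u^2}{V(u)} .
\]
If $v$ is a side vertex, then its children give independent sets, and so
$J(g_v)\leq\sum_uJ(\bar g_u)$. If $v$ is a main vertex, then its main children give
independent sets, and Statements 1 and 2 of Lemma \ref{functional} give
\[
J(g_v)\leq\sum_{u\ \mathrm{main}}J(\bar g_u)+2\sum_{u\ \mathrm{side}}J(\bar g_u).
\]
In both cases $\sum_uJ_u-J_v\gg\sum_uJ_u^2/V(u)$. Apply Lemma \ref{flow} with trivial
$\sigma$-algebras. Since $V(v_0)=1$ and $J_{v_0}\ll1$, we obtain
\begin{equation}\label{treeenergy}
\sum_v\frac{\theta(v)^2}{V(v)}\ll J_{v_0}.
\end{equation}

\noindent\textbf{Part 3: The energy.} For each terminal vertex $v$ give mass $\theta(v)$
to one target in $S(v)$. The resulting vector $\mu$ satisfies $\mu(S(v))=\theta(v)$ for
every $v$. Consider targets $k,l$ with $r_k\geq r_l$. Let $\bc$ be the shorter of
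$\xi_k\wedge\xi_l$ and the word of the terminal vertex that contains $k$. As
$r_l\leq r_k$, the target $l$ has not reached a terminal vertex before $\bc$. So the
tree has vertices $(\bc,r)$ and $(\bc,r')$ with $r'\leq r$ that contain $k$ and $l$
respectively. Moreover $V(\xi_k\wedge\xi_l,r_k)=V(\bc,r_k)=V(\bc,r)$. Therefore
\[
I_\omega(\mu)\leq2\sum_{\bc}\sum_{r'\leq r}
\frac{\theta(\bc,r)\theta(\bc,r')}{V(\bc,r)},
\]
where $\theta=0$ outside the tree. Fix $\bc$, let $s_0=0$, and let $s_1<s_2<\cdots$ be
the powers of $2$ that exceed $\alpha_d(\bc)$. Then
$V(\bc,s_j)\geq2^{j-i-1}V(\bc,s_i)$ for $i\leq j$. With
$x_j:=\theta(\bc,s_j)V(\bc,s_j)^{-1/2}$, the inner sum is at most
\[
\sum_{i\leq j}2^{(1+i-j)/2}x_ix_j\ll\sum_jx_j^2 .
\]
By \eqref{treeenergy} we get $I_\omega(\mu)\ll J_{v_0}=|\mu|$. Hence
$\Cp_\omega(S)\gg J_{v_0}\geq\E\Leb(U_\omega(S))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
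The sets $U_\omega(S_N)\subset B(0,2)$ decrease to $W_\omega(\bb,\Psi)$, up to a
countable set. So Theorem \ref{volume} and dominated convergence give
$\E\Leb(W_\omega)\asymp\E\gamma_\omega$ under A or C, and
$\E\Leb(W_\omega)\gg\E\gamma_\omega^{\det}$ under B. The statement under B now follows
from Lemma \ref{zeroone}.

Assume A or C. If $\E\gamma_\omega=0$, we are in the first case. If
$\E\gamma_\omega>0$, then $\Leb(W_\omega)>0$ almost surely by Lemma \ref{zeroone}, and
it remains to see that $\gamma_\omega>0$ almost surely. Under C this holds because
$\gamma_\omega$ is comparable to the conditional expectation of $\Leb(W_\omega)$ given
the matrices. Under A, changing finitely many matrices changes all the numbers $D(\bc)$
by a bounded factor. So $\{\gamma_\omega>0\}$ is a tail event, and it has probability
$1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
By Theorem \ref{main}, Statement 1 is equivalent to
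\[
\kappa_0:=\inf_{\bc}\E\Leb(W_\omega(\bb,\Psi_{\bc}))>0 .
\]
This is implied by Statement 2. If $\Psi(i\ba)\geq\kappa\Psi(\ba)$, then
$\Psi_{\bc}\geq\kappa^{|\bc|}\Psi$, and Lemma \ref{cassels} gives
$\kappa_0\geq\E\Leb(W_\omega(\bb,\Psi))$. So it remains to deduce Statement 2 from
$\kappa_0>0$. This hypothesis passes from $\Psi$ to each $\Psi_{\bc}$. By Fubini's
theorem, it therefore suffices to show that
$Z_x:=\{\omega:x\in F_\omega\setminus W_\omega(\bb,\Psi)\}$ is $\eta$-null for almost
every $x$. Let $\G_n$ be generated by the maps in the first $n$ levels.\\

\noindent\textbf{Proof under assumption A.} Let $\bc$ be the lexicographically first
word of length $n$ with $x\in\phi_{\bc}(\BB)$, and put
$Y_n:=\Leb(W_\omega\cap\phi_{\bc}(\BB))/D(\bc)$. Put $Y_n:=0$ if there is no such word,
in which case $\eta(Z_x\mid\G_n)=0$. When the word exists, \eqref{decomp} gives
$\E[Y_n\mid\G_n]\geq\kappa_0$. Hence
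\[
\kappa_0\,\eta(Z_x)\leq\E[\eta(Z_x\mid\G_n)\,Y_n].
\]
The variables $Y_n$ are uniformly bounded, and $\eta(Z_x\mid\G_n)\to\one_{Z_x}$ almost
surely. The sets $\phi_{\bc}(\BB)$ are balls that shrink to $x$. So by the Lebesgue
density theorem, for almost every $x$ we have $Y_n\to0$ almost surely on $Z_x$. Thus
$\eta(Z_x)=0$.\\

\noindent\textbf{Proof under assumption C.} Put
\[
P(y):=\eta(y\in F_\omega),\qquad G(y):=\inf_{\bc}\eta(y\in W_\omega(\bb,\Psi_{\bc})).
\]
We first show that $P(y)>0$ implies $G(y)>0$. Choose letters $i,j$ such that
$y\in\phi_{ij}(F_{\omega^{ij}})$ with positive probability. Given $A_i$ and $A_{ij}$,
the vector $\phi_{ij}(0)=t_i+A_it_{ij}$ has a density $\varphi$. It is continuous, since
it is the convolution of a bounded function with an integrable one. With positive
probability, $\varphi(y-\wA_{ij}z)>0$ for some $z\in F_{\omega^{ij}}$. By continuity
there are a fixed word $\bu$ and $\delta_1>0$ such that the event
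\[
H:=\{\varphi(y-\wA_{ij}z)\geq\delta_1\text{ for all }
z\in\phi_{ij}^{-1}\phi_{ij\bu}(\BB)\}
\]
has positive probability. This event does not depend on $t_i$, $t_{ij}$ or
$\omega^{ij\bu}$. Apply \eqref{decomp} to $\Psi_{\bc}$ and the word $ij\bu$, and
integrate first over $t_i$ and $t_{ij}$. For every $\bc$ we get
\[
\eta(y\in W_\omega(\bb,\Psi_{\bc}))\geq\delta_1\kappa_0\,\E[\one_HD(ij\bu)]>0 .
\]
The bound does not depend on $\bc$, so $G(y)>0$.

It follows that the measure of $E_\delta:=\{P>0,\ G<\delta\}\subset\BB$ tends to $0$
with $\delta$. Fix $\delta>0$ with $C\Leb(E_\delta)\leq1/(2\#\A)$. By assumption C we
have $\eta(f_{\bc}^{-1}(y)\in E_\delta)\leq1/(2\#\A)$ for all $y$ and
$\bc\neq\emptyset$. Fix $x$. Below any given word, the expected number of paths of
length $n$ along which $\phi_{\bc}^{-1}(x)$ stays in $E_\delta$ is at most $2^{-n}$. So
almost surely no $\xi$ has $\phi_{\xi|n}^{-1}(x)\in E_\delta$ for all large $n$. Also,
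almost surely every $\bc$ with $x\in\phi_{\bc}(F_{\omega^{\bc}})$ has
$P(\phi_{\bc}^{-1}(x))>0$. Hence, almost surely, if $x=\Pi_\omega(\xi)$ for some $\xi$
then $G(\phi_{\xi|n}^{-1}(x))\geq\delta$ for infinitely many $n$. For these $n$,
\eqref{decomp} gives $\eta(x\in W_\omega\mid\G_n)\geq\delta$. L\'evy's zero-one law now
shows that $\eta(Z_x)=0$.
\end{proof}

\section{Proofs of Corollaries \ref{khin} and \ref{compact}}\label{cors}
We begin with a deterministic test for positive capacity.

\begin{lemma}\label{test}
Fix $\omega$, and let $\m$ be a probability measure on $\A^\N$ such that
\begin{equation}\label{potential}
\sum_{n\geq0}\frac{\m([\xi|n])}{D(\xi|n)}<\infty\quad\text{for $\m$-almost every }\xi .
\end{equation}
Let $L_1,L_2,\ldots$ be disjoint finite sets of words, where the words in $L_n$ have
length at least $n$ and their cylinders are disjoint with total measure $1$. Suppose
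that there are $C_0$ and $c<1$ such that, for $n\leq n'$, each $\ba'\in L_{n'}$ has a
prefix $\ba\in L_n$ with $\m([\ba'])\leq C_0c^{n'-n}\m([\ba])$. If
$\Psi(\ba)^d=g(n)\m([\ba])$ on $L_n$ and $\sum g(n)=\infty$, then
$\gamma^{\det}_\omega(\bb,\Psi)>0$.
\end{lemma}
\begin{proof}
Choose $P$ such that the set $E$ on which the sum in \eqref{potential} is at most $P$
has positive measure. Then $\sum_n\m([\zeta|n]\cap E)/D(\zeta|n)\leq P$ for every
$\zeta\in\A^\N$. Indeed, in any partial sum the last non-zero term belongs to a cylinder
that meets $E$.

Let $\mu_{\ba}:=g(n)\m([\ba]\cap E)$ for $\ba\in L_n$ and $N\leq n\leq N'$, and let
$G:=\sum_{n=N}^{N'}g(n)$. Then $|\mu|=\m(E)G$. Fix $n\leq n'$ and $\ba\in L_n$ with
$\mu_{\ba}>0$, and consider the terms of $I_\omega^{\det}(\mu)$ with $\ba'\in L_{n'}$.
At most one such $\ba'$ is a prefix of $\ba\bb$. It then extends $\ba$, and its term is
at most
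\[
\mu_{\ba}\mu_{\ba'}/\Psi(\ba)^d\leq\mu_{\ba'}\leq C_0c^{n'-n}g(n')\m([\ba]).
\]
For every other $\ba'$, the word $\ba\bb\wedge\ba'\bb$ is a prefix of both $\ba'$ and
$\ba\bb$. Taking $\zeta=\ba\bb$ above, we see that these terms add up to at most
$\mu_{\ba}g(n')P$. Thus $I^{\det}_\omega(\mu)\leq2PG^2+2C_0G/(1-c)$. Letting
$N'\to\infty$ gives $\Cp^{\det}_\omega(S_N)\geq\m(E)^2/(2P)$ for every $N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{khin}]
If $\sum g(n)<\infty$, then the set is null by the Borel--Cantelli lemma. Suppose that
the sum diverges. As $h(\m)>0$, the measure $\m$ has no atoms and $c_\m<1$. Every
$\ba\in L_{\m,n}$ satisfies $c_\m^{n+1}<\m([\ba])\leq c_\m^n$ and $|\ba|\geq n$. So the
sets $L_{\m,n}$ have the properties required in Lemma \ref{test}.

For $(\m\times\eta)$-almost every $(\xi,\omega)$, the Shannon--McMillan--Breiman theorem
gives $-\frac1n\log\m([\xi|n])\to h(\m)$. The ergodic theorem and the strong law of
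large numbers give $-\frac1n\log D(\xi|n)\to\lambda(\eta,\m)$. So \eqref{potential}
holds for almost every $\omega$. Now apply Lemma \ref{test} and Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{compact}]
Let $\Psi(\ba)=\min\{1,2\rho^{|\ba|}\}$ if $[\ba]$ meets $E$, and let $\Psi(\ba)=0$
otherwise. Since $E$ is compact, $W_\omega(\bb,\Psi)=\Pi_\omega(E)$.

Suppose that $\m$ is as in the statement, and put $\mu_{\ba}:=\m([\ba])D(\ba)/p(\ba)$
for $|\ba|=N$. Then $\E|\mu|=1$, and the total mass of the words that extend $\bc$ has
conditional mean $\m([\bc])D(\bc)/p(\bc)$ given $\F_{\bc}$. Use $\Psi(\ba)^d\geq D(\ba)$
on the diagonal, and conditional independence off it. This gives
$\E I_\omega(\mu)\leq\sum_{|\bc|\leq N}\m([\bc])^2/p(\bc)$. As
$\E\Cp_\omega(S_N)\geq1/\E I_\omega(\mu)$, we get $\E\gamma_\omega>0$.

Conversely, suppose that $\E\gamma_\omega>0$, and fix $n$. For a vector $\mu$ on words,
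write $\mu(\bc)$ for the mass of the words that extend $\bc$. If $N$ is large, depending
on $\omega$, then all radii in $S_N$ are at most $\min_{|\bc|\leq n}\alpha_d(\bc)$. In
that case $\sum_{|\bc|\leq n}\mu(\bc)^2/D(\bc)\ll I_\omega(\mu)$ for every $\mu$ on
$S_N$. So we can choose measurably a vector $\mu$, on the words of length $n$ whose
cylinders meet $E$, with
\[
|\mu|=\gamma_\omega,\qquad\sum_{|\bc|\leq n}\frac{\mu(\bc)^2}{D(\bc)}\ll\gamma_\omega .
\]
By the Cauchy--Schwarz inequality, $(\E\mu(\bc))^2/p(\bc)\leq\E[\mu(\bc)^2/D(\bc)]$. So
$E$ carries a probability measure $\m_n$, with
$\m_n([\bc])=\E\mu(\bc)/\E\gamma_\omega$ for $|\bc|\leq n$, such that
$\sum_{|\bc|\leq n}\m_n([\bc])^2/p(\bc)\ll1/\E\gamma_\omega$. Any weak limit of the
measures $\m_n$ is as required. The dichotomy now follows from Theorem \ref{main}.

Finally, $\sum_{|\bc|=n}\m([\bc])^2/p(\bc)\geq(\sum_ip_i)^{-n}$ for every $\m$, with
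equality for the Bernoulli measure whose weights are proportional to $p_i$. This gives
the statement about $F_\omega$.
\end{proof}

\section{Examples}\label{ex}
The first example proves Theorem \ref{baby}. The second gives a class of functions for
which the criterion reduces to two series. The third shows that determinants alone
cannot decide the self-affine problem.

\begin{example}
The system in Theorem \ref{baby} satisfies A, as in the first example of \cite{BT}. If
$|x|\geq t^*/16$, then $Ax$ has a density bounded by $16/(t^*(r^+-r^-))$. If
$|x|<t^*/16$ and $|y|>t^*/8$, then $Ax\in B(y,r)$ forces $r>t^*/16$, and \eqref{ns} is
trivial. Rescaling the line changes the energy by a bounded factor. So Theorem
\ref{baby} follows from Theorem \ref{main}.
\end{example}

\begin{example}
Assume C, and suppose that every matrix has $|\det A|=\Delta$. Choose sets
$\A_n\subset\A$ with at least two elements each, and put $R_n:=\#\A_1\cdots\#\A_n$. Let
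$\Psi=\psi(n)$ on $\A_1\times\cdots\times\A_n$, where $\psi(n)\to0$, and let $\Psi=0$
elsewhere. Then $W_\omega(\bb,\Psi)$ almost surely has positive measure if and only if
\[
\sum_nR_n\psi(n)^d=\infty\qquad\text{and}\qquad\sum_n\frac{1}{R_n\Delta^n}<\infty .
\]
Sufficiency follows from Lemma \ref{test}, applied to the uniform product measure on
$E=\prod\A_n$. The first condition is necessary by the Borel--Cantelli lemma. The second
is necessary by Corollary \ref{compact}, because $W_\omega\subset\Pi_\omega(E)$ and
every probability measure on $E$ has $\sum_{|\bc|=n}\m([\bc])^2\geq1/R_n$.

For instance, take $\#\A=4$, $\Delta=1/3$, $R_n$ comparable to $3^nn^\tau$, and
$\psi(n)^d=1/R_n$. The volume sum always diverges, but the measure is positive only for
$\tau>1$. For $0\leq\tau\leq1$, every cover of $E$ by cylinders has $\sum D(\bc)$
bounded away from $0$. So in this range the set is null although no such cover shows it.
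\end{example}

\begin{example}\label{singular}
Assume C with $d=2$ and $\A=\{1,2\}$, and let all the matrices equal a fixed matrix $A$.
Put $\Psi(\bu1^n\bv)=0.65^n$ whenever $|\bu|=|\bv|=n$, and $\Psi=0$ elsewhere.

First let $A$ be $\sqrt{0.54}$ times the identity. The balls of the $n$th stage lie in
$2^n$ balls of radius $2\cdot0.65^n$, whose total area is $4\pi\cdot0.845^n$. So
$W_\omega(\bb,\Psi)$ is null.

Now let $A=\mathrm{diag}(0.9,0.6)$, which has the same determinant. The uniform
probability vector on the $4^n$ words of the $n$th stage has energy at most
\[
\sum_{j<n}\frac{2^{-j}}{0.54^j}+\sum_{j<n}\frac{2^{-n-j}}{0.9^{2n+j}\,0.65^n}
+\frac{4^{-n}}{0.65^{2n}} .
\]
This is bounded in $n$, since $2\cdot0.9^2\cdot0.65=1.053>1$. So $W_\omega(\bb,\Psi)$
almost surely has positive measure.
\end{example}

\section{Final discussion}\label{disc}
\begin{remark}
Baker and Troscheit \cite{BT} discuss whether the geometric or the arithmetic mean of
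the determinants should govern this problem. Both come from the same capacity. In
Corollary \ref{khin} the weights follow a fixed measure, and the geometric mean appears.
In Corollary \ref{compact} the balls are large enough for the weights to favour
unusually large cylinders, and the arithmetic mean gives the exact threshold.
\end{remark}

\begin{remark}
Under assumption B we have proved only a sufficient condition. It is natural to ask
whether $\gamma_\omega>0$ is the exact criterion there too. The difficulty is that one
matrix affects the singular values of all its descendants, and we have no substitute for
the monotonicity used in Proposition \ref{lowerAB}. We also note that our exceptional
set of realisations depends on $\Psi$, whereas \cite{BT} obtains one exceptional set for
all the functions $g$ that it admits.
\end{remark}

\end{document}
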